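\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A potential that decays fast only along a plane]{Infinitely many positive solutions to a scalar field equation whose potential decays fast only along a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the problem
\[
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N),
\]
has infinitely many positive solutions if $N\geq4$, $f$ is supercritical near zero and subcritical at infinity, and $V$ tends to zero and forms a valley along one plane. A rate of decay is required only near that plane, and lower bounds only in one cone. Elsewhere $V$ may converge arbitrarily slowly and irregularly, and may change sign. No symmetry, smallness, continuity or asymptotic expansion is assumed. The corresponding result is also proved in the positive mass case.
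\end{abstract}
\maketitle

\section{Introduction}

We look for positive solutions to the problem
\begin{equation}
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N), \tag{$\wp_V$}\label{prob}
\end{equation}
where $V$ vanishes at infinity. Its limit problem
\begin{equation}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N), \tag{$\wp_0$}\label{lim}
\end{equation}
is the zero mass equation of Berestycki and Lions \cite{bl}. Benci, Grisanti and Micheletti \cite{bgm} found that \eqref{prob} has no ground state if $0\not\equiv V\geq0$. Clapp and Maia \cite{cm} obtained a positive solution nonetheless, provided that $V(x)\leq A(1+|x|)^{-\kappa}$ in all of $\R^N$ for some $\kappa>\max\{2,N-2\}$.

More is known about the positive mass problem
\begin{equation}
-\Delta u+(1+V(x))u=u^{p-1},\qquad u\in H^1(\R^N), \tag{$\wp_V^+$}\label{mass}
\end{equation}
with $p>2$ subcritical. The classical existence theorems of Bahri and Li \cite{bli} and of Bahri and Lions \cite{blions} require an exponentially decaying upper bound for $V$. For slowly decaying potentials, infinitely many positive solutions were found by Wei and Yan \cite{wy} if $V$ is radial, by Cerami, Passaseo and Solimini \cite{cps} if $V$ is small, and by Cerami, Molle and Passaseo \cite{cmp} if $V$ sinks in suitable large regions. Large nonsymmetric potentials which are close to a radial one at infinity were treated in \cite{ds,dwy,mp}. Recently, Zhang \cite{z} covered the case $V=a|x|^{-\beta}+O(|x|^{-\beta-\theta})$ with $a,\beta,\theta>0$ and $\beta+\theta\geq1$; see \cite{z} also for an announcement by Molle and Passaseo concerning the remaining exponents.

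Behind these results lies the question whether the mere convergence of $V$ at infinity guarantees a positive solution. We do not settle it. What we show is that a rate of convergence is needed only on a very thin set, provided that this set passes through a barrier. The potential need not be close to any radial function.

Let $2\leq m\leq N$ and write $x=(x',x'')\in\R^m\times\R^{N-m}$. For some $\tau>0$, put
\[
\mathbb D:=\{(e_1,z):|z|\leq\tau\},\qquad\partial\mathbb D:=\{(e_1,z):|z|=\tau\},
\]
where $e_1,\dots,e_m$ is the standard basis of $\R^m$. If $m=N$, then $\mathbb D=\{e_1\}$ and $\partial\mathbb D=\emptyset$. Let $\Theta$ be a bi-Lipschitz homeomorphism of $\R^N$ with $\Theta0=0$; the main case is $m=2$, $\Theta=\mathrm{id}$. Our hypotheses on $V$, in which $A_0,a_0>0$, are the following.

\begin{enumerate}
\item[$(V1)$] $V\in L^\infty(\R^N)$, $V(x)\to0$ as $|x|\to\infty$, and $\int_{\R^N}|V^-|^{N/2}<S^{N/2}$, where $V^-:=\min\{V,0\}$ and $S$ is the best Sobolev constant.
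\item[$(V2)$] There are $\alpha>1$ and $\gamma>\frac1{N-2}$ such that $V(\Theta x)\leq A_0|x|^{-\alpha}$ if $|x''|\leq|x|^\gamma$ and $|x|$ is large.
\item[$(V3)$] There is $\beta<N-2$ such that $V(\Theta x)\geq a_0|x|^{-\beta}$ for large $x$ in some open cone containing $\mathbb D$.
\item[$(V4)$] $V(\Theta x)\geq a_0|x|^{-\sigma}$ for large $x$ in some open cone containing $\partial\mathbb D$.
\end{enumerate}

The hypotheses on $f$ are those of \cite{cm}. We set $F(s):=\int_0^sf$.

\begin{enumerate}
\item[$(f1)$] $f\in\mathcal C^1[0,\infty)$ and, for some $A_1>0$ and $2<p<2^*<q$, where $2^*:=\frac{2N}{N-2}$, the functions $|F(s)|$, $|f(s)s|$ and $|f'(s)s^2|$ are at most $A_1\min\{s^p,s^q\}$.
\item[$(f2)$] For some $\theta>2$ we have $0\leq\theta F(s)\leq f(s)s<f'(s)s^2$ whenever $s>0$.
\item[$(f3)$] $g(s):=sf'(s)/f(s)$ is decreasing, and $g(\infty)<2^*-1<g(0+)$.
\end{enumerate}

They hold, for instance, for $f(s)=s^{q-1}/(1+s^{q-p})$. We shall prove the following.

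\begin{theorem}\label{thm:main}
Let $N\geq4$ and assume $(V1)$--$(V3)$ and $(f1)$--$(f3)$. There is $\sigma_0=\sigma_0(N,\alpha,\beta,\gamma)>0$ such that, if $(V4)$ holds with some $\sigma<\sigma_0$, then \eqref{prob} has infinitely many positive solutions with pairwise distinct energies.
\end{theorem}

Taking $m=2$, the theorem applies for $N\geq5$ to
\[
V(x)=\frac{|x''|^2}{1+|x|^2}\,Q(x)+(1+|x|)^{-3/2}+V_0(x).
\]
Here $V_0\geq0$ is any bounded function with compact support, and $Q$ is any bounded measurable function which tends to $0$ and satisfies $Q\geq1/\log(2+|x|)$. To our knowledge, not even one solution was known for such potentials. The map $\Theta$ allows one to replace the plane by the cone over the image of a great circle under any diffeomorphism of the unit sphere. The case $m=N-1$ describes two slowly decaying barriers, separated by a valley. If $m=N$, then $(V4)$ is void. In particular, we obtain infinitely many positive solutions for every potential in $(V1)$ which is comparable to $|x|^{-\kappa}$ at infinity with $1<\kappa<N-2$. This range of exponents lies below the threshold of \cite{cm}.

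For the positive mass problem the statement is more explicit.

\begin{theorem}\label{thm:mass}
Let $N\geq2$ and $p>2$, with $p<2^*$ if $N\geq3$. Let $V\in L^\infty(\R^N)$ tend to $0$ at infinity and satisfy $\inf V>-1$. Assume $(V2)$ with some $\alpha>1$ and $\gamma>0$, $(V3)$ with some $\beta>0$, and $(V4)$ with some $\sigma<\alpha-1$. Then \eqref{mass} has infinitely many positive solutions with pairwise distinct energies.
\end{theorem}

These theorems do not cover the zero mass problem in dimension three, nor potentials which decay more slowly than $|x|^{-1}$ in every direction. Hypothesis $(f3)$ is used only through the uniqueness of the positive solution to \eqref{lim}.

The skeleton of the proof is that of Zhang \cite{z}. A family of functions with $k$ bumps on a loop is linked with a family of configurations indexed by a binary tree. Such configurations go back to Gromov's waist theorem; see \cite{g,me,kv}. The resulting levels are then told apart modulo the ground state energy, following Devillanova and Solimini \cite{ds}. Two things are different here. First, our loops never leave the valley. To compensate for this, each bump of the second family moves freely in the $N-m$ transversal directions until it reaches the barrier, where one bump alone raises the energy above that of the whole first family. Second, we use neither a Lyapunov--Schmidt reduction nor the nondegeneracy of the ground state. They are replaced by a convexity inequality and by a localization formula whose error is absorbed by Hardy's inequality. Both have constants independent of $k$, in spite of the slow decay of the bumps.

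In Section \ref{sec:limit} we gather some facts on the limit problem. Section \ref{sec:var} describes the Palais--Smale levels and contains the localization estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:ex}, and Theorem \ref{thm:mass} in Section \ref{sec:mass}.

\section{The limit problem}\label{sec:limit}

We put $f(s):=0$ for $s<0$, and we write $\|u\|^2:=\int|\nabla u|^2$, $B_r(y):=\{x:|x-y|<r\}$ and $B_r:=B_r(0)$. Integrals are over $\R^N$ unless otherwise indicated. The letters $c,C$ denote positive constants which may change from line to line.

By $(f1)$, $|f(s)s|+|f'(s)s^2|\leq C|s|^{2^*}$. By $(f2)$, the function $G(s):=\frac12f(s)s-F(s)$ is strictly increasing on $[0,\infty)$ and
\begin{equation}\label{G}
(\tfrac12-\tfrac1\theta)f(s)s\leq G(s)\leq\tfrac12f(s)s.
\end{equation}
Moreover, $f(s)/s$ is strictly increasing for $s>0$, so $\Phi(s):=F(\sqrt s)$ is strictly convex. It follows that
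\begin{align}
\Phi(s+t)&>\Phi(s)+\Phi(t)&&\text{if }s,t>0,\label{super}\\
F(s)-F(\chi s)&\leq\tfrac12(1-\chi^2)f(s)s&&\text{if }s\in\R,\ \chi\in[0,1].\label{convex}
\end{align}

The next statement is Proposition 2.1 in \cite{cm}. It rests on \cite{bl,et,v}.

\begin{proposition}\label{prop:omega}
Up to translations, \eqref{lim} has exactly one positive solution $\omega$. It is of class $\mathcal C^2$, radial and strictly decreasing in $|x|$, and
\[
\omega(x)\leq C(1+|x|)^{2-N},\qquad|\nabla\omega(x)|\leq C(1+|x|)^{1-N}.
\]
\end{proposition}

We need two further known facts on bounded sequences $(v_n)$ in $D^{1,2}(\R^N)$. The first is the vanishing lemma \cite[Lemma 3.5]{cm}:
\begin{equation}\label{vanish}
\sup_{y\in\R^N}\int_{B_1(y)}v_n^2\to0\quad\Longrightarrow\quad\int f(v_n)v_n\to0.
\end{equation}
The second is the Brezis--Lieb lemma \cite{brl}: if $v_n\rightharpoonup v$ weakly and $K(s)$ is either $G(s)$ or $f(s)s$, then
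\begin{equation}\label{BL}
\int K(v_n)=\int K(v)+\int K(v_n-v)+o(1).
\end{equation}

Set $I_0(v):=\frac12\|v\|^2-\int F(v)$, $J_0(v):=I_0'(v)v$ and
\[
c_0:=\inf\{I_0(v):v\neq0,\ J_0(v)=0\},\qquad\Psi(v):=\Big(\int_{B_1}x\,v(x)\,dx,\ J_0(v)\Big)\in\R^{N+1}.
\]
For $t>0$ the number $J_0(t\omega)$ has the sign of $1-t$, so $I_0(t\omega)$ has a strict global maximum at $t=1$. As $\omega$ is strictly decreasing, a reflection shows that $\zeta\cdot\int_{B_1}x\,\omega(x-\zeta)\,dx>0$ if $\zeta\neq0$. Hence
\begin{equation}\label{sign}
\Psi(t\omega(\cdot-\zeta))\cdot(\zeta,1-t)>0\qquad\text{if }t>0\text{ and }(\zeta,t)\neq(0,1).
\end{equation}
We fix $\delta_0,c_*>0$ such that
\begin{equation}\label{cstar}
\int_{B_1}(v^+)^2\geq c_*\qquad\text{if }\|v-\omega\|\leq\delta_0,
\end{equation}
where $v^+:=\max\{v,0\}$.

\begin{lemma}\label{lem:gap}
We have $c_0=I_0(\omega)$. For each $\delta\in(0,\delta_0]$ there is $\eta>0$ such that $I_0(v)\geq c_0+\eta$ whenever $\Psi(v)=0$ and $\|v-\omega\|=\delta$.
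\end{lemma}

\begin{proof}
If $v\neq0$ and $J_0(v)\leq0$, then $J_0(tv)=0$ for some $t\in(0,1]$. Therefore $\int G(v)\geq\int G(tv)=I_0(tv)\geq c_0$, and the first inequality is strict if $J_0(v)<0$.

Let $(v_n)$ be a minimizing sequence for $c_0$. It is bounded by \eqref{G}. Suppose that $v_n\rightharpoonup w$ with $w^+\neq0$. By \eqref{BL},
\[
J_0(w)+J_0(v_n-w)\to0,\qquad\int G(w)+\int G(v_n-w)\to c_0.
\]
If $J_0(w)>0$, then $\int G(v_n-w)\geq c_0$ for large $n$, which is impossible since $\int G(w)>0$. So $J_0(w)\leq0$. This forces $J_0(w)=0$, $\int G(w)=c_0$ and $\int G(v_n-w)\to0$. From \eqref{G} and $J_0(v_n-w)\to0$ we get $v_n\to w$ strongly. As $J_0'(w)w<0$ by $(f2)$, the minimizer $w$ solves \eqref{lim}. Testing with $w^-$ and using the strong maximum principle we see that $w>0$, so $w=\omega(\cdot-\zeta)$ for some $\zeta$.

Along any minimizing sequence, $\int f(v_n)v_n=\|v_n\|^2$ is bounded away from $0$, by Sobolev's inequality. By \eqref{vanish}, applied to $v_n^+$, a subsequence of translates has a weak limit with $w^+\neq0$. Thus $c_0=I_0(\omega)$.

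If the second assertion were false, there would be a minimizing sequence with $\Psi(v_n)=0$ and $\|v_n-\omega\|=\delta$. By \eqref{cstar} and the above, a subsequence converges to some $\omega(\cdot-\zeta)$, and $\zeta=0$ by \eqref{sign}. This contradicts $\|v_n-\omega\|=\delta$.
\end{proof}

\section{The variational setting}\label{sec:var}

By $(V1)$ there is $\nu_0>0$ such that $\|v\|^2-\int|V^-|v^2\geq\nu_0\|v\|^2$. So
\[
E:=\Big\{u\in D^{1,2}(\R^N):\int|V|u^2<\infty\Big\},\qquad\|u\|_V^2:=\|u\|^2+\int Vu^2,
\]
is a Hilbert space, continuously embedded in $D^{1,2}(\R^N)$. The functional
\[
I_V(u):=\tfrac12\|u\|_V^2-\int F(u)
\]
is of class $\mathcal C^1$ on $E$. Its nontrivial critical points are nonnegative, as one sees by testing with $u^-$. By elliptic regularity and the strong maximum principle they are positive solutions to \eqref{prob}. A $(PS)_d$-sequence is a sequence with $I_V(u_n)\to d$ and $I_V'(u_n)\to0$.

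The following lemma adapts the splitting lemma of \cite{cm} to potentials which need not belong to $L^{N/2}(\R^N)$.

\begin{lemma}\label{lem:levels}
If $I_V$ has a $(PS)_d$-sequence, then $d=I_V(u)+jc_0$ for some critical point $u$ of $I_V$ and some integer $j\geq0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By $(f2)$, the $(PS)_d$-sequence $(u_n)$ is bounded in $E$, and so $d=\lim\int G(u_n)$. Its weak limit $u$ is a critical point, and $I_V(u)=\int G(u)$.

Suppose that $|y_n|\to\infty$ and $u_n(\cdot+y_n)\rightharpoonup w\neq0$ in $D^{1,2}(\R^N)$. For $\varphi\in\mathcal C_c^\infty(\R^N)$ the functions $\varphi(\cdot-y_n)$ are bounded in $E$, and $\int Vu_n\varphi(\cdot-y_n)\to0$ because $V\to0$. Hence $w$ solves \eqref{lim}, and is a translate of $\omega$.

Starting with $j=0$, suppose that we have sequences $(y_n^i)$, $1\leq i\leq j$, such that $r_n:=u_n-u-\sum_i\omega(\cdot-y_n^i)$ and all $r_n(\cdot+y_n^i)$ tend weakly to $0$, and such that $|y_n^i|\to\infty$ and $|y_n^i-y_n^{i'}|\to\infty$ for $i\neq i'$. If $\sup_y\int_{B_1(y)}r_n^2\not\to0$, then $r_n(\cdot+y_n)\rightharpoonup w\neq0$ for some $(y_n)$, and necessarily $|y_n|\to\infty$ and $|y_n-y_n^i|\to\infty$. So $w$ is also the weak limit of $u_n(\cdot+y_n)$ and, after shifting $y_n$, we have $w=\omega$. We set $y_n^{j+1}:=y_n$. Each such step lowers $\lim\|r_n\|^2$ by $\|\omega\|^2$ and, by \eqref{BL}, lowers $\lim\int G(r_n)$ by $c_0$. So the process stops. At that point $\int G(r_n)\to0$ by \eqref{vanish} and \eqref{G}.
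\end{proof}

Next we estimate the energy of functions with many bumps from below. Set $H:=\frac{N-2}2$ and fix $\mu\in(0,H)$. Let $\rho>0$, and let $y_1,\dots,y_k\in\R^N$ satisfy
\begin{equation}\label{sep}
|y_i-y_j|\geq2k\rho\ \text{ for }i\neq j,\qquad B_\rho(y_i)\cap B_{R_0}=\emptyset,\qquad V\geq0\ \text{ in }B_\rho(y_i).
\end{equation}
Define $W(x):=|x-y_i|^{-2}$ in $B_\rho(y_i)$, and $W:=0$ outside these balls.

\begin{lemma}\label{lem:hardy}
There are $\nu,R_0,C>0$ and $k_0$ such that, if $k\geq k_0$ and \eqref{sep} holds, then every $v\in D^{1,2}(\R^N)$ satisfies
\[
\int Wv^2\leq C\|v\|^2,\qquad\|v\|^2-\int|V^-|v^2-\mu^2\int Wv^2\geq\nu\|v\|^2.
\]
\end{lemma}

\begin{proof}
The function $U_i:=\min\{(\rho/|x-y_i|)^H,(\rho/|x-y_i|)^{2H}\}$ is superharmonic, and $-\Delta U_i=H^2WU_i$ in $B_\rho(y_i)$. In this ball, $U_i\geq1$ and $\sum_{j\neq i}U_j\leq k^{3-N}\leq1/k$. So $U:=\sum_iU_i$ satisfies $-\Delta U\geq H^2(1+\frac1k)^{-1}WU$. We test this with $v^2/U$, where $v\in\mathcal C_c^\infty(\R^N\smallsetminus\{y_1,\dots,y_k\})$. As $\nabla U\cdot\nabla(v^2/U)\leq|\nabla v|^2$, we get
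\[
H^2\int Wv^2\leq(1+\tfrac1k)\|v\|^2.
\]
By density this holds in $D^{1,2}(\R^N)$.

Given $\varepsilon>0$, choose $R_1$ so that $\int|V^-|v^2\leq\varepsilon\|v\|^2$ whenever $v=0$ in $B_{R_1}$. If $R_0$ is large, there are Lipschitz functions with $\psi_1^2+\psi_2^2=1$, $\psi_2=0$ in $B_{R_1}$, $\psi_1=0$ outside $B_{R_0}$ and $|\nabla\psi_1|^2+|\nabla\psi_2|^2\leq\varepsilon H^2|x|^{-2}$; it suffices to take the cosine and the sine of a slowly varying function of $\log|x|$. By Hardy's inequality,
\[
\|v\|^2\leq\|\psi_1v\|^2+\|\psi_2v\|^2\leq(1+\varepsilon)\|v\|^2.
\]
The quadratic form in the statement is therefore at least
\[
\nu_0\|\psi_1v\|^2+\big(1-\varepsilon-(1+\tfrac1k)\mu^2H^{-2}\big)\|\psi_2v\|^2-\varepsilon\|v\|^2.
\]
Since $\mu<H$, the claim follows by taking $\varepsilon$ small and $k_0$ large.
\end{proof}

In $B_\rho(y_i)$ we put
\[
\vartheta_i:=2\arctan\big((|x-y_i|/\rho)^\mu\big),\qquad\chi_i:=\cos\vartheta_i,\qquad\chi_0:=\sin\vartheta_i.
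\]
We extend $\chi_i$ by $0$ for $i\geq1$, and $\chi_0$ by $1$. A direct computation gives
\begin{equation}\label{chi}
\sum_{i=0}^k\chi_i^2=1,\qquad\sum_{i=0}^k|\nabla\chi_i|^2=\mu^2W\chi_0^2,\qquad\chi_0\leq2\Big(\frac{|x-y_i|}\rho\Big)^\mu\ \text{ in }B_\rho(y_i).
\end{equation}
For $u\in E$ set $u_i:=\chi_iu$ for $0\leq i\leq k$, and
\[
\tilde u_i:=u_i(\cdot+y_i)\ \ (i\geq1),\qquad\mathfrak d:=\max\{\|u_0\|,\|\tilde u_1-\omega\|,\dots,\|\tilde u_k-\omega\|\}.
\]
By Hardy's inequality, $u_0$ and $\tilde u_i$ belong to $D^{1,2}(\R^N)$ and depend continuously on $u$ and on $y_1,\dots,y_k$.

\begin{lemma}[Localization]\label{lem:loc}
There are $\delta\in(0,\delta_0]$ and $c,C>0$ with the following property. If $k$ and $\rho$ are large, \eqref{sep} holds and $\mathfrak d\leq\delta$, then
\[
I_V(u)\geq\sum_{i=1}^kI_0(\tilde u_i)+c\|u_0\|^2+\sum_{i=1}^k\Big(c\inf_{B_1(y_i)}V-C\rho^{-2\mu}\Big).
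\]
\end{lemma}

\begin{proof}
From \eqref{chi} we obtain $\|u\|^2=\sum_{i=0}^k\|u_i\|^2-\mu^2\int Wu_0^2$. At each point $u^2=u_0^2+\sum_{i\geq1}u_i^2$, and the last sum has at most one nonzero term. So \eqref{convex} yields
\[
F(u)\leq\sum_{i=1}^kF(u_i)+\tfrac12\chi_0^2f(u)u\leq\sum_{i=1}^kF(u_i)+C\sum_{i=0}^k|u_i|^{2^*-2}u_0^2.
\]
Using Lemma \ref{lem:hardy}, \eqref{sep} and \eqref{cstar} we arrive at
\begin{equation}\label{first}
I_V(u)\geq\sum_{i=1}^k\Big(I_0(\tilde u_i)+\frac{c_*}2\inf_{B_1(y_i)}V\Big)+\frac\nu2\|u_0\|^2-C\sum_{i=0}^k\int|u_i|^{2^*-2}u_0^2.
\end{equation}

The term $i=0$ of the last sum is at most $C\delta^{2^*-2}\|u_0\|^2$. For the others, choose $\rho_0=\rho_0(\delta)$ so that the $L^{2^*}$-norm of $\omega$ outside $B_{\rho_0}$ is at most $\delta$. Then the $L^{2^*}$-norm of $u_i$ outside $B_{\rho_0}(y_i)$ is at most $C\delta$. We apply H\"older's inequality and the scale invariant Sobolev inequality in $B_\rho(y_i)$, where $W\geq\rho^{-2}$, to get
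\[
\int_{B_\rho(y_i)\smallsetminus B_{\rho_0}(y_i)}|u_i|^{2^*-2}u_0^2\leq C\delta^{2^*-2}\int_{B_\rho(y_i)}\big(|\nabla u_0|^2+Wu_0^2\big).
\]
By Lemma \ref{lem:hardy}, the sum of these integrals is at most $C\delta^{2^*-2}\|u_0\|^2$. So far the constants do not depend on $\delta$, $k$ or $\rho$. We fix $\delta$ so small that all these terms contribute at most $\frac\nu4\|u_0\|^2$ to \eqref{first}. Finally, if $\rho\geq2\rho_0$, then $|u_0|\leq C\rho^{-\mu}|u_i|$ in $B_{\rho_0}(y_i)$. Hence the integral of $|u_i|^{2^*-2}u_0^2$ over this ball is at most $C\rho^{-2\mu}$.
\end{proof}

\section{Existence of infinitely many positive solutions}\label{sec:ex}

Let $L\geq1$ be a Lipschitz constant for $\Theta$ and $\Theta^{-1}$. Decreasing $\gamma$ if necessary, we assume that $\gamma<1$. We fix $\kappa$ and $\mu$ with
\[
1<\kappa<\min\{\alpha,\gamma(N-2)\},\qquad\beta<2\mu<N-2,
\]
and then $b$ so large that $2\mu b>\beta(b+2)$ and $2\mu(b-\gamma(b+2))>1$. We define $\sigma_0:=(\kappa-1)/(b+2)$.

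Fix $\Lambda\geq8$ so large that the closed $\frac2\Lambda$-neighborhoods of $\mathbb D$ and $\partial\mathbb D$ lie in the cones given by $(V3)$ and $(V4)$, respectively. For $k=2^l$ set
\[
\rho:=k^b,\qquad D:=Lk\rho,\qquad R:=\Lambda kD.
\]
As $k\to\infty$ we then have
\begin{equation}\label{scales}
\rho^{-2\mu}=o(R^{-\beta}),\qquad k(R^\gamma/\rho)^{2\mu}=o(1),\qquad k^{1-\kappa}=o(R^{-\sigma}).
\end{equation}
Throughout this section $k$ is a large power of $2$, and the constants do not depend on it.

We start with a family of functions which live in the valley. We identify $\R^m$ with $\R^m\times\{0\}$, and we write $x^1,\dots,x^m$ for the coordinates of $x\in\R^m$. The map
\[
\pi(x):=(\max\{|x^1|,|x^2|\},x^3,\dots,x^m)\in\R^{m-1}
\]
has fibers which are either points or boundaries of squares. Let $\mathcal M$ be the space of unordered $k$-tuples $\xi=\{(x_j,t_j)\}$, where $t_j\in\R$ and the $x_j$ are distinct points in one fiber of $\pi$. Identifying squares with circles, we see that $\mathcal M$ is a manifold of dimension $m-1+2k$. Write $\pi(\xi):=\pi(x_j)$. For a number $R'>2R$, to be chosen below, let
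\[
\mathcal O:=\{\xi\in\mathcal M:|x_i-x_j|>1\text{ for }i\neq j,\ \ |t_j-1|<\tfrac12\text{ for all }j,\ \ |\pi(\xi)|<R'\}.
\]
If $\xi\in\overline{\mathcal O}$, its square has perimeter at least $k$, so $|x_j|\geq|\pi(\xi)|\geq k/8$. In particular, $\overline{\mathcal O}$ is compact.

Fix $\varphi\in\mathcal C_c^\infty(B_1)$ with $0\leq\varphi\leq1$ and $\varphi=1$ in $B_{1/2}$. For $x\in\R^m\smallsetminus\{0\}$ and $\xi\in\overline{\mathcal O}$ we define
\[
r_x:=\frac{|x|^\gamma}{4L},\qquad\omega_x:=\varphi\Big(\frac{\cdot-\Theta x}{r_x}\Big)\,\omega(\cdot-\Theta x),\qquad h(\xi):=\Big(\sum_{j=1}^kt_j^2\omega_{x_j}^2\Big)^{1/2}.
\]
The map $h:\overline{\mathcal O}\to E$ is continuous.

\begin{lemma}\label{lem:upper}
There are $C_1,\eta_1>0$, independent of $R'$, such that
\[
I_V(h(\xi))\leq kc_0+C_1k\,|\pi(\xi)|^{-\kappa}\qquad\text{for all }\xi\in\overline{\mathcal O}.
\]
If $|t_j-1|=\frac12$ for some $j$, or $|x_i-x_j|=1$ for some $i,j$, then $\eta_1$ may be subtracted from the right-hand side.
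\end{lemma}

\begin{proof}
Let $x\in\R^m$ be large. If $\Theta y$ lies in the support of $\omega_x$, then $|y-x|\leq|x|^\gamma/4$. So $|y|\geq|x|/2$ and $|y''|\leq|y|^\gamma$, and $(V2)$ gives $V\leq C|x|^{-\alpha}$ on this support. From Proposition \ref{prop:omega} we get, for $t\in[\frac12,\frac32]$,
\begin{equation}\label{one}
I_V(t\omega_x)\leq I_0(t\omega)+Cr_x^{2-N}+C|x|^{-\alpha}\log|x|\leq I_0(t\omega)+C|x|^{-\kappa}.
\end{equation}
Set $w_j:=t_j\omega_{x_j}$. By the Cauchy--Schwarz inequality, $|\nabla h(\xi)|^2\leq\sum_j|\nabla w_j|^2$. Since $h(\xi)^2=\sum_jw_j^2$, inequality \eqref{super} gives, for any $i\neq i'$,
\[
I_V(h(\xi))\leq\sum_{j=1}^kI_V(w_j)-\int\big[\Phi(w_i^2+w_{i'}^2)-\Phi(w_i^2)-\Phi(w_{i'}^2)\big],
\]
and the integrand is nonnegative. Together with \eqref{one}, this proves the first assertion. If $|t_j-1|=\frac12$, then $c_0-I_0(t_j\omega)$ is one of two fixed positive numbers. If $|x_i-x_{i'}|=1$, then on $B_1(\Theta x_i)$ both $w_i$ and $w_{i'}$ take their values in a fixed compact subset of $(0,\infty)$. By \eqref{super}, the last integral is then bounded away from $0$.
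\end{proof}

Thus, with $C_2:=8^\kappa C_1$,
\begin{equation}\label{cbar}
I_V\circ h\leq\overline c_k:=kc_0+C_2k^{1-\kappa}\qquad\text{on }\overline{\mathcal O}.
\end{equation}

We turn to the second family. Its $k$ points are indexed by the binary words $i=i_1\cdots i_l$ of length $l$, which are the leaves of a binary tree. The $k-1$ words $a$ of length $|a|<l$ are its inner nodes. Put $\epsilon_a(i):=(-1)^{i_{|a|+1}}$ if $i$ begins with $a$, and $\epsilon_a(i):=0$ otherwise. Together with the constant function, the $\epsilon_a$ form the Haar basis of $\R^k$. Let $\mathcal Y$ be the set of all $k$-tuples $Y=(y_i)$ of the form
\begin{equation}\label{Y}
y_i=\Big(Re_1+D\sum_a2^{l-1-|a|}\epsilon_a(i)\,n_a,\ z_i\Big),
\end{equation}
where the $n_a$ are unit vectors in $\R^m$, $z_i\in\R^{N-m}$ and $|z_i|\leq\tau R$. The parameters $n_a,z_i$ are determined by $Y$. We write $\partial\mathcal Y$ for the set where $|z_i|=\tau R$ for some $i$; it is empty if $m=N$. Then $\mathcal Y$ is compact, and $\mathcal Y^\circ:=\mathcal Y\smallsetminus\partial\mathcal Y$ is a manifold of dimension $(m-1)(k-1)+(N-m)k$. Hence
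\begin{equation}\label{dim}
\dim(\mathcal O\times\mathcal Y^\circ)=(N+1)k.
\end{equation}
If $a$ is the longest common initial segment of $i\neq j$, then
\[
|y_i-y_j|\geq2D\big(2^{l-1-|a|}-(2^{l-1-|a|}-1)\big)=2D.
\]
Moreover, $|y_i-(Re_1,z_i)|\leq kD=R/\Lambda$.

The automorphism group $P$ of the tree has order $2^{k-1}$. It is generated by the exchanges of the two subtrees below a node $a$. Such an exchange permutes the points $y_i$ in the same way as does replacing $n_a$ by $-n_a$ and exchanging the parameters of the two subtrees. So $P$ acts on $\mathcal Y$ by permuting the indices. The action is free, because the $y_i$ are distinct.

For $Y\in\mathcal Y$, the points $\Theta y_i$ satisfy \eqref{sep}. Indeed, they are $2k\rho$ apart, and $\Theta^{-1}(B_\rho(\Theta y_i))$ lies within distance $2R/\Lambda$ of $(Re_1,z_i)\in R\,\mathbb D$, where $(V3)$ applies. For $u\in E$ we define $u_0$, $\tilde u_i$ and $\mathfrak d=\mathfrak d(Y,u)$ as in Section \ref{sec:var}, with the centers $\Theta y_i$. We take $\delta$ from Lemma \ref{lem:loc} and put
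\[
\Gamma(Y,u):=(\Psi(\tilde u_i))_i\in(\R^{N+1})^k.
\]
The function $\mathfrak d$ is $P$-invariant, and $\Gamma$ is $P$-equivariant.

\begin{lemma}\label{lem:lower}
There is $c_1>0$ such that, if $Y\in\mathcal Y$, $\mathfrak d(Y,u)\leq\delta$ and $\Gamma(Y,u)=0$, then
\[
I_V(u)\geq\underline c_k:=kc_0+c_1kR^{-\beta}.
\]
If, in addition, $Y\in\partial\mathcal Y$ or $\mathfrak d(Y,u)=\delta$, then $I_V(u)>\overline c_k$.
\end{lemma}

\begin{proof}
We have $\tilde u_i\neq0$ and $J_0(\tilde u_i)=0$, so $I_0(\tilde u_i)\geq c_0$. By $(V3)$, $V\geq cR^{-\beta}$ in $B_1(\Theta y_i)$. Lemma \ref{lem:loc} and \eqref{scales} therefore give
\[
I_V(u)\geq kc_0+\sum_i\big(I_0(\tilde u_i)-c_0\big)+c\|u_0\|^2+c\sum_i\inf_{B_1(\Theta y_i)}V,
\]
where all terms are nonnegative. This implies the first assertion. If $|z_i|=\tau R$, then $V\geq cR^{-\sigma}$ in $B_1(\Theta y_i)$ by $(V4)$, so $I_V(u)\geq kc_0+cR^{-\sigma}$. If $\mathfrak d(Y,u)=\delta$, Lemma \ref{lem:gap} yields $I_V(u)\geq kc_0+\min\{\eta,c\delta^2\}$. By \eqref{scales}, both bounds exceed $\overline c_k$.
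\end{proof}

We now fix $R'>2R$ with $C_1(R')^{-\kappa}<c_1R^{-\beta}$. As $\overline c_k-\eta_1<kc_0$, Lemma \ref{lem:upper} shows that
\begin{equation}\label{bdry}
I_V\circ h<\underline c_k\qquad\text{on }\partial\mathcal O.
\end{equation}

To link the two families we count zeros modulo $2$. We let $P$ act trivially on $\mathcal O$. By \eqref{dim}, a continuous equivariant map from an invariant open set $\mathcal U\subset\mathcal O\times\mathcal Y^\circ$ to $(\R^{N+1})^k$ is a section of a vector bundle over the manifold $\mathcal U/P$, whose rank is $\dim\mathcal U$. If its zero set is compact, it has a well defined number of zeros modulo $2$. This number vanishes if there are no zeros. It is unchanged if we restrict the map to a smaller neighborhood of the zero set. It is also unchanged by equivariant homotopies with compact zero set, defined on invariant open subsets of $[0,1]\times\mathcal O\times\mathcal Y^\circ$. It equals $1$ if the zeros form a single orbit, near which the map is a local homeomorphism.

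\begin{lemma}[Intersection]\label{lem:int}
On the subset of $\mathcal O\times\mathcal Y^\circ$ where $\mathfrak d(Y,h(\xi))<\delta$, the map $(\xi,Y)\mapsto\Gamma(Y,h(\xi))$ has a compact zero set, and its number of zeros modulo $2$ is $1$.
\end{lemma}

\begin{proof}
Let $(\xi,Y)\in\overline{\mathcal O}\times\mathcal Y$ and $u:=h(\xi)$. Suppose first that $\mathfrak d(Y,u)\leq\delta$. Then $\int_{B_1(\Theta y_i)}u^2\geq c_*$ for each $i$, by \eqref{cstar}. The points $x_j$ lie on four segments and are at mutual distance at least $1$, so a ball of radius $r$ contains at most $C(1+r)$ of the points $\Theta x_j$. If none of them lies in $B_M(\Theta y_i)$, where $M\geq2$, Proposition \ref{prop:omega} gives $u^2\leq CM^{5-2N}$ in $B_1(\Theta y_i)$. Hence there is $M\geq2$, independent of $k$, such that each ball $B_M(\Theta y_i)$ contains some $\Theta x_j$. These $k$ balls are disjoint. So $\xi$ can be labeled by the leaves in exactly one way such that
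\begin{equation}\label{match}
\zeta_i:=\Theta x_i-\Theta y_i\quad\text{satisfies}\quad|\zeta_i|\leq M\quad\text{for all }i.
\end{equation}

Now consider any $(\xi,Y)$ for which \eqref{match} holds. The support of $\omega_{x_i}$ lies in $B_{CR^\gamma}(\Theta y_i)$, and $R^\gamma=o(\rho)$. So the supports are disjoint and $u=\sum_it_i\omega_{x_i}$. By \eqref{chi} and Hardy's inequality,
\[
\|\chi_0\omega_{x_i}\|+\|(1-\chi_i)\omega_{x_i}\|\leq C(R^\gamma/\rho)^\mu.
\]
Using \eqref{scales} and $r_{x_i}\to\infty$ we conclude that, uniformly as $k\to\infty$,
\begin{equation}\label{approx}
\|u_0\|\to0,\qquad\max_i\|\tilde u_i-t_i\omega(\cdot-\zeta_i)\|\to0.
\end{equation}

Fix $\varepsilon\in(0,\frac12)$ such that $\|t\omega(\cdot-\zeta)-\omega\|\leq\delta/2$ if $|\zeta|\leq\varepsilon$ and $|t-1|\leq\varepsilon$. Let $\mathcal K$ be the open set of those $(\xi,Y)$ which have a labeling with $|\zeta_i|<\varepsilon$ and $|t_i-1|<\varepsilon$ for all $i$. Its closure is a compact subset of $\mathcal O\times\mathcal Y^\circ$, on which $\mathfrak d(Y,h(\xi))<\delta$ by \eqref{approx}. From \eqref{sign} and \eqref{approx} we see that, under \eqref{match},
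\[
\Psi(\tilde u_i)\cdot(\zeta_i,1-t_i)>0\qquad\text{if }\max\{|\zeta_i|,|t_i-1|\}\geq\varepsilon.
\]
Consequently, all the zeros under consideration lie in $\mathcal K$, and they form a compact set. Moreover, the linear homotopy from our map to $(\zeta_i,1-t_i)_i$ has no zero on $\partial\mathcal K$. Neither has the equivariant homotopy
\[
\big(\Theta(x_i-y_i+\lambda y_i)-\Theta(\lambda y_i),\ 1-t_i\big)_i,\qquad\lambda\in[0,1].
\]
It remains to count the zeros of $(\Theta(x_i-y_i),1-t_i)_i$ in $\mathcal K$. As $\Theta$ is a homeomorphism fixing $0$, it suffices to show that the zeros of $\Gamma_0:=(x_i-y_i,1-t_i)_i$ form one orbit, near which $\Gamma_0$ is a local homeomorphism.

In $\R^m\cap B_{2R/\Lambda}(Re_1)$ we have $x^1>|x^2|$. So there $\pi$ is the linear map $x\mapsto\bar x$ which omits the second coordinate. If $\Gamma_0=0$, then $t_i=1$, $z_i=0$, and $\bar y_i$ does not depend on $i$. By \eqref{Y} and the linear independence of the Haar basis, this last condition means that $n_a=\pm e_2$ for all $a$. Conversely, each of these $2^{k-1}$ choices of signs gives exactly one zero. As $P$ acts freely and has order $2^{k-1}$, the zeros form one orbit.

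Near a zero we may use $\pi(\xi)$, $\bar n_a$, $x_i^2$, $z_i$ and $t_i$ as coordinates. Let $\bar y_i\in\R^{m-1}$ be obtained from the first $m$ coordinates of $y_i$ by omitting the second one. The components of $\Gamma_0$ are
\[
\pi(\xi)-\bar y_i,\qquad x_i^2-y_i^2,\qquad-z_i,\qquad1-t_i.
\]
The first group is an affine isomorphism in the variables $\pi(\xi),\bar n_a$, again by the Haar basis. The second coordinates $y_i^2$ depend only on the $\bar n_a$. Hence $\Gamma_0$ is a local homeomorphism.
\end{proof}

\begin{proposition}\label{prop:PS}
For every sufficiently large $k=2^l$, the functional $I_V$ has a $(PS)_{d_k}$-sequence with $d_k\in[\underline c_k,\overline c_k]$.
\end{proposition}

\begin{proof}
Otherwise, $\|I_V'\|$ is bounded away from $0$ on $I_V^{-1}[\underline c_k-\varepsilon,\overline c_k+\varepsilon]$ for some $\varepsilon>0$. The usual pseudogradient flow \cite[Chapter 2]{w} and \eqref{cbar} then provide a homotopy $h_\lambda:\overline{\mathcal O}\to E$, $\lambda\in[0,1]$, such that
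\[
h_0=h,\qquad I_V\circ h_\lambda\leq I_V\circ h,\qquad I_V\circ h_1<\underline c_k.
\]
Consider the compact set
\[
Z:=\{(\lambda,\xi,Y)\in[0,1]\times\overline{\mathcal O}\times\mathcal Y:\ \mathfrak d(Y,h_\lambda(\xi))\leq\delta,\ \ \Gamma(Y,h_\lambda(\xi))=0\}.
\]
By the first part of Lemma \ref{lem:lower} and \eqref{bdry}, it contains no point with $\xi\in\partial\mathcal O$ or with $\lambda=1$. By the second part and \eqref{cbar}, it contains no point with $Y\in\partial\mathcal Y$ or with $\mathfrak d(Y,h_\lambda(\xi))=\delta$. So $\Gamma(Y,h_\lambda(\xi))$ is an equivariant homotopy with compact zero set, defined on the open subset of $[0,1]\times\mathcal O\times\mathcal Y^\circ$ where $\mathfrak d(Y,h_\lambda(\xi))<\delta$. It has no zeros for $\lambda=1$. This contradicts Lemma \ref{lem:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:PS} and Lemma \ref{lem:levels}, for every large $k=2^l$ there is a critical point $u^{(k)}$ of $I_V$ such that
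\[
I_V(u^{(k)})\equiv d_k-kc_0\pmod{c_0},\qquad0<d_k-kc_0\leq C_2k^{1-\kappa}.
\]
As $\kappa>1$, the positive numbers $d_k-kc_0$ tend to $0$. So they take infinitely many values modulo $c_0$, and $I_V$ has infinitely many critical values. Every nontrivial critical point is a positive solution to \eqref{prob}.
\end{proof}

\section{The positive mass case}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We repeat the argument with $f(s):=(s^+)^{p-1}$, with $H^1(\R^N)$ in place of $E$ and $D^{1,2}(\R^N)$, with $\|u\|^2:=\int(|\nabla u|^2+u^2)$, and with $p$ in place of $2^*$. The limit problem has a unique positive solution $\omega$, up to translations. It is radial and strictly decreasing, and $\omega$ and $\nabla\omega$ decay exponentially \cite{gnn,k}. Now \eqref{vanish} is Lions' lemma \cite[Lemma 1.21]{w}. Lemmas \ref{lem:gap} and \ref{lem:levels} hold with the same proofs. Three things need to be changed.

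\emph{The localization.} Lemma \ref{lem:hardy} is not needed, and the first condition in \eqref{sep} is replaced by $|y_i-y_j|\geq2\rho$. Any $\mu\geq1$ is allowed. Put $\nu:=\frac12\min\{1,1+\inf V\}$. Outside the balls $B_{\rho_1}(y_i)$ with $\rho_1:=\mu\nu^{-1/2}$ we have $\mu^2W\leq\nu$. Inside them $Wu_0^2\leq C\rho^{-2\mu}u_i^2$ for large $\rho$, by \eqref{chi}. Hence
\[
\|u_0\|^2+\int Vu_0^2-\mu^2\int Wu_0^2\geq\nu\|u_0\|^2-Ck\rho^{-2\mu},
\]
which gives \eqref{first} up to an admissible error. The rest of the proof of Lemma \ref{lem:loc} is unchanged, except that we use the embedding $H^1(B_\rho)\subset L^p(B_\rho)$, whose constant is uniform for $\rho\geq1$.

\emph{The scales.} We take $\kappa:=\alpha$, $\rho:=k^b$, $D:=L\rho$ and $R:=\Lambda kD$. We choose $b>0$ so small that $\sigma(1+b)<\alpha-1$. Next we decrease $\gamma$ so that $\gamma(1+b)<b$. Finally, we take $\mu$ so large that $2\mu b>\beta(1+b)$ and $2\mu(b-\gamma(1+b))>1$. Then \eqref{scales} holds.

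\emph{The bumps.} The exponential decay of $\omega$ gives $I_V(t\omega_x)\leq I_0(t\omega)+C|x|^{-\alpha}$ in place of \eqref{one}. It also gives \eqref{match}, with an exponentially small bound in place of $CM^{5-2N}$. Since $\mu\geq1$, we have $|\nabla\chi_0|+|\nabla\chi_i|\leq C(R^\gamma/\rho)^\mu$ on the support of $\omega_{x_i}$, so \eqref{approx} follows without Hardy's inequality.

With these changes, Section \ref{sec:ex} applies word for word.
\end{proof}

\end{document}
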